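\documentclass[12pt]{article}
\usepackage[totalwidth=460truept,totalheight=622truept]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\St}{\mathrm{S}}
\newtheorem{result}{Result}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\textbf{Nonperturbative Classification of $f(R)$ Inflation}}

\vskip.4truecm

{\Large\textbf{and the Extremality of the Starobinsky Model}}

\vskip1truecm

\textbf{Abstract}
\end{center}

We find a necessary and sufficient condition for an $f(R)$ theory to slow-roll in the far past, without assuming that the beta function of the cosmic renormalization-group flow is a power series. The Starobinsky model turns out not to be the only polynomial with this property. We determine all the others, which start at degree four and have beta functions of order $\alpha^{2-1/m}$, $m\geq2$. We then prove two statements that do single out the Starobinsky model. First, it is extremal. For every polynomial with nonnegative coefficients, of any size and any degree, the first-order observables evaluated on the exact background obey $r\leq48/(2N+\sqrt3)^2$ and $1-n_{\text s}\geq2/[N+\frac34\ln N+\mathcal O(1)]$, with explicit constants. The Starobinsky model saturates both bounds at a large number $N$ of e-folds. Second, it is generically unique among all Lagrangians polynomial in the Riemann tensor and its covariant derivatives: slow roll holds on an open set of couplings only in the four-derivative theory. In the absence of covariant derivatives, the leading powers of the beta function that occur are exactly the rational numbers in $(1,2]$.

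\vfill\eject

\section{Introduction}

Adding $R^2$ to the Hilbert action gives one of the most economical descriptions of the early universe~\cite{Staro}. No symmetry forbids higher powers of the curvature, however, and loops are expected to produce them. One would like to know in what precise sense the quadratic model is special, both among $f(R)$ theories~\cite{DeFelice} and among more general local theories of gravity. The question has become more pressing since the Atacama Cosmology Telescope (ACT), combined with other data, reported the rather high spectral index $n_{\text s}=0.974\pm0.003$~\cite{ACT}.

A convenient language is that of the cosmic renormalization-group (RG) flow~\cite{Anselmi,AFP}, where a slow-roll parameter $\alpha$ runs according to a beta function $\beta_\alpha$. Piva~\cite{Piva1} used it to classify $f(R)$ theories, assuming that $\beta_\alpha$ is a power series and solving the equations order by order. He concluded that only quadratic and cubic beta functions (classes I and II) give viable slow-roll models. He also concluded that the Starobinsky model is the only polynomial that slow-rolls in the far past, because the other polynomials have a linear beta function. He later resummed the expansion of the model with an $R^3$ term and connected it smoothly to the quadratic one~\cite{Piva2}.

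Several related facts are known. Slow roll is expected when $f/R^2$ varies slowly~\cite{ABS}. Pastor-Marcos and Afshordi~\cite{PA} have expressed the observables, in the slow-roll approximation, through the logarithmic slope of this ratio, and have linked them to the universality classes of~\cite{Binetruy}. Artymowski, Lalak and Lewicki~\cite{ALL} studied polynomials tuned to give a saddle point in the Einstein-frame potential. Finally, a positive $R^n$ correction is known to lower $n_{\text s}$, from perturbative and numerical studies of particular operators~\cite{Huang,Motohashi,DUZ,Piva2}.

In this paper we work with the exact background equations and obtain the following.
\begin{itemize}
\item[a)] A necessary and sufficient condition for slow roll, valid for every smooth $f$, together with the leading term of $\beta_\alpha$ (Results~\ref{r:crit} and~\ref{r:beta}).
\item[b)] The complete list of slow-roll polynomials (Result~\ref{r:poly}). The uniqueness statement of~\cite{Piva1} fails once noninteger powers are allowed in $\beta_\alpha$. The exceptions are saddle points of the type considered in~\cite{ALL}, and we prove that there are no others.
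\item[c)] Inequalities that compare a whole family of theories with the Starobinsky model at every finite number of e-folds (Result~\ref{r:ext}). They cover any number of operators at once and need no expansion in the couplings or in $\alpha$.
\item[d)] An extension of the uniqueness statement, in its correct generic form, to all polynomial Lagrangians, and of the classification to all polynomials in the Riemann tensor (Results~\ref{r:gen} and~\ref{r:riem}).
\end{itemize}
The slow-roll approximation enters only when background quantities are identified with $r$ and $n_{\text s}$, and in one example of the appendix.

In section~\ref{s:flow} we derive the exact flow and the condition for slow roll. Section~\ref{s:classes} deals with the classes and their predictions, and section~\ref{s:poly} with polynomial $f(R)$. In section~\ref{s:ext} we prove the extremality of the Starobinsky model. In section~\ref{s:beyond} we go beyond $f(R)$, and we conclude in section~\ref{s:concl}. Examples are collected in appendix~\ref{s:app}.

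\emph{Notation and conventions:} We consider expanding, spatially flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) solutions in vacuum. The scalar curvature is $R=6(\dot H+2H^2)$, so both $R$ and $f$ have the opposite sign to those of~\cite{Piva1}. A variable used as a subscript denotes a derivative, and $A\sim B$ means $A/B\to1$. The label S refers to the Starobinsky model $f=R+R^2/(6M^2)$.

\section{$f(R)$ theories and the exact cosmic RG flow}
\label{s:flow}

In this section we reduce the background equations to a planar flow, construct its inflationary orbit and decide when that orbit slow-rolls.

We take the action $(2\kappa^2)^{-1}\int\sqrt{-g}\,f(R)$, with $f$ smooth on an interval and $F\equiv f_R>0$. As in~\cite{Piva1}, we define
\be
\varepsilon=-\frac{\dot H}{H^2},\qquad \eta_H=\frac{\dot\varepsilon}{H\varepsilon},\qquad \alpha=-\frac{\dot F}{2HF},\qquad \beta_\alpha=\frac{\dd\alpha}{\dd\ln|\tau|},
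\ee
where $\tau$ is the conformal time. The curvature and the two field equations are
\be\label{eom}
R=6H^2(2-\varepsilon),\qquad f=6FH^2(1-\varepsilon+2\alpha),\qquad
\frac{\dd\alpha}{\dd\ln a}=\alpha(1+2\alpha)-(1-\alpha)\varepsilon .
\ee
By a \emph{slow-roll solution} we mean one that extends to $\ln a\to-\infty$, has $\varepsilon\neq0$ there, and satisfies $\alpha,\varepsilon,\eta_H\to0$ in that limit. This is the notion used in~\cite{Piva1}, without the requirement of a power series. On such a solution l'H\^opital's rule gives $aH|\tau|\to1$, so $\beta_\alpha\sim-\dd\alpha/\dd\ln a$.

\subsection{The flow}

Where $R$, $F_R$ and $W\equiv RF-f$ are positive, we introduce $\varphi=\ln F$ and
\be\label{defs}
y=\frac{2f}{RF}-1=1-\frac{2W}{RF},\qquad \delta=1-\frac{2W}{R^2F_R},\qquad s=y+\delta,\qquad \lambda=\frac{2y}{1-y}.
\ee
Using $\dd W=R\,\dd F$ we find
\be\label{ids}
y_\varphi=-s,\qquad \lambda=\frac{\dd}{\dd\varphi}\ln\frac{W}{F^2},\qquad \frac{RF_R}{F}=\frac{1-y}{1-\delta}.
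\ee
The Starobinsky model has $\delta=0$ and $y=s=1/F$.

The first two equations of~\eqref{eom} are equivalent to
\be\label{Heps}
6FH^2(1-2\alpha)=W,\qquad \varepsilon=4\alpha-\lambda(1-2\alpha).
\ee
We set $x=\alpha/(1-\alpha)$, so that $|x|<1$. A prime denotes the derivative with respect to $\ln\tilde a$, where $\tilde a=a\sqrt F$ is the Einstein-frame scale factor and $\dd\ln\tilde a=(1-\alpha)\,\dd\ln a$. The third equation of~\eqref{eom} then gives
\be\label{flow}
x'=(1-x^2)(\lambda-3x),\qquad \varphi'=-2x,\qquad y'=2xs .
\ee
Conversely, take a solution of~\eqref{flow} and define $H$ by the first relation in~\eqref{Heps}. Its logarithmic derivative is the second relation, so all of~\eqref{eom} holds.

We will also use $h=\lambda/x-3$, which satisfies
\be\label{heq}
\frac{x'}{x}=(1-x^2)h,\qquad h'=\frac{4s}{(1-y)^2}-(1-x^2)h(h+3),\qquad
\varepsilon=x\,\frac{1+3x-h(1-x)}{1+x}.
\ee

\subsection{The inflationary orbit}
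\label{s:orbit}

With $x=\tanh\theta$, the orbits of~\eqref{flow} solve
\be\label{orbit}
\theta_\varphi=\tfrac12\left(3-\lambda\coth\theta\right).
\ee
This is a form of the Hamilton-Jacobi equation~\cite{SB}, whose separatrices were studied in~\cite{Alvarez}. We need the following fact. \emph{If $\lambda>0$ on $(\varphi_1,\varphi_0)$, with $\varphi_0\leq\infty$, and $\lambda\to0$ at $\varphi_0$, then~\eqref{orbit} has exactly one positive solution that tends to zero at $\varphi_0$. It obeys}
\be\label{sup}
3x(\varphi)\leq\sup_{\varphi\leq\psi<\varphi_0}\lambda(\psi).
\ee

To construct it, take points $\psi_j\uparrow\varphi_0$, impose $3x=\lambda$ at $\psi_j$ and integrate toward smaller $\varphi$, that is, forward in time. Since $x$ decreases in time whenever $3x>\lambda$, each of these solutions obeys~\eqref{sup}. On a compact range of $\varphi$, the right-hand side of~\eqref{orbit} is bounded for large $\theta$ and is less than $-1$ for small $\theta$. The solutions therefore exist down to $\varphi_1$, and on compact ranges they are uniformly bounded above and away from zero. By the Arzel\`a-Ascoli theorem, a subsequence converges to a positive solution obeying~\eqref{sup}.

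For uniqueness, note that the right-hand side of~\eqref{orbit} increases with $\theta$. The distance between two different positive solutions thus grows with $\varphi$ and cannot vanish at $\varphi_0$. For the same reason, neighboring orbits approach this one as time increases. We call it the \emph{inflationary orbit}.

Suppose that the interval extends down to $R=0$, with $f(0)=0$ and $F(0)=1$. Then $W\to0$ there, so $\int\lambda\,\dd\varphi$ diverges by~\eqref{ids}. Since $\theta_\varphi\leq(3-\lambda)/2$, we get $x\to1$. The Einstein-frame Hubble rate obeys $\tilde H^2=W/[6F^2(1-x^2)]$, which gives $\tilde\varepsilon\equiv-\tilde H'/\tilde H=3x^2$. Hence inflation ends, at $x=1/\sqrt3$. We denote by $N$ the number of Einstein-frame e-folds before that moment.

\subsection{The condition for slow roll}

\begin{result}\label{r:crit}
A slow-roll solution exists if and only if some $R_0\in[0,\infty]$ has a one-sided neighborhood in $R>0$ on which $F>0$, the function $2f-RF$ has the sign of $R_0-R$, and
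\be\label{crit}
\frac{RF}{f}\to2,\qquad \frac{RF_R}{F}\to1\qquad\text{as}\quad R\to R_0 .
\ee
The slow-roll solution that tends to $R_0$ from that side is unique, up to a time shift and a rescaling of $a$. It satisfies $\alpha\sim\varepsilon\sim2y/3$.
\end{result}

We start from necessity. From~\eqref{eom},
\be
\frac{\dd}{\dd\ln a}\frac{\alpha}{\varepsilon}=(1+2\alpha-\eta_H)\frac{\alpha}{\varepsilon}-(1-\alpha).
\ee
We view this as a linear equation for $\alpha/\varepsilon$ in which both brackets tend to one. It is stable toward the past, so $\alpha/\varepsilon\to1$. Next,
\be
\frac{\dd\ln R}{\dd\ln a}=-2\varepsilon-\frac{\varepsilon\eta_H}{2-\varepsilon}\sim-2\varepsilon,\qquad
\frac{\dd\ln F}{\dd\ln a}=-2\alpha,\qquad y=\frac{4\alpha-\varepsilon}{2-\varepsilon}\sim\frac{3\varepsilon}{2}.
\ee
The first relation shows that $R$ tends monotonically to some $R_0$, and that $R_0-R$ has the sign of $\varepsilon$. The ratio of the first two gives $RF_R/F\to1$. The third gives the remaining claims.

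For sufficiency we may assume $y>0$, since the first two equations of~\eqref{flow} are invariant under $(\varphi,x,\lambda)\to-(\varphi,x,\lambda)$. By~\eqref{ids}, the conditions~\eqref{crit} say that $y\to0$ and $s\to0$.

Fix $0<\nu<1$. Close enough to $\varphi_0$, equation~\eqref{heq} gives $h'<0$ at $h=\nu$ and $h'>0$ at $h=-\nu$. The approximating solutions of section~\ref{s:orbit} start at $h=0$, so in that region they stay in the strip $|h|\leq\nu$, and so does their limit. Hence $h\to0$ on the inflationary orbit.

Equation~\eqref{heq} now gives $h'\to0$, $x'/x\to0$, $\varepsilon\sim x$ and $\eta_H\to0$. Finally, the number of e-folds $\int\dd\varphi/(2x)$ diverges at $\varphi_0$, because either $\varphi_0=\infty$ or $x\sim\lambda/3=o(\varphi_0-\varphi)$. Uniqueness follows from that of the inflationary orbit.

\section{Classes and predictions}
\label{s:classes}

In this section we derive the beta function from $f$, instead of postulating its form.

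We call $f$ \emph{regular} at $R_0$ if $s\neq0$ near $R_0$ and $ys_\varphi/s$ has a limit, finite or infinite. This only excludes oscillating behavior. It holds for algebraic functions, and for those built from finitely many arithmetic operations, exponentials and logarithms~\cite{HardyOrders}.

\begin{result}\label{r:beta}
If $f$ satisfies the conditions of Result~\ref{r:crit} and is regular at $R_0$, then
\be\label{beta}
\beta_\alpha\sim-\tfrac89\,y\,s .
\ee
Every behavior $\beta_\alpha\sim-b\alpha^q$, with real $q>1$ and $b>0$, is realized by some $f$.
\end{result}

We have $ys_\varphi/s=-\dd s/\dd\ln|y|$. Its limit must vanish, since otherwise $s$ would diverge as $\ln|y|\to-\infty$. Therefore $s'/s\to0$. By~\eqref{heq}, the ratio $\rho=h(1-y)^2/(4s)$ obeys
\be
\rho'=1-[3+o(1)]\rho .
\ee
Toward the past, one solution of this linear equation tends to $1/3$ and all the others grow exponentially. Exponential growth is excluded, because $h$ is bounded and $1/s$ grows more slowly than any exponential. Thus $h\sim4s/3$, and $\beta_\alpha\sim-x'\sim-xh$ gives~\eqref{beta}.

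Now take $y>0$ and set $A=2y/3$. Since $\dd\varphi\sim\dd\ln R$, the relation $\beta_\alpha\sim-b\alpha^q$ is equivalent to $\dd A/\dd\ln R\sim-bA^{q-1}/2$. Integrating,
\be\label{list}
\begin{array}{lll}
1<q<2:\quad & R_0<\infty,\quad & A\sim\left[\tfrac b2(2-q)\ln(R_0/R)\right]^{1/(2-q)},\\[3pt]
q=2: & R_0=\infty, & A=R^{-b/2+o(1)},\\[3pt]
q>2: & R_0=\infty, & A\sim\left[\tfrac b2(q-2)\ln R\right]^{-1/(q-2)}.
\end{array}
\ee
Conversely, choose $A$ equal to one of these leading expressions and define
\be
f(R)=R^2\exp\left(-\int\frac{2y}{1+y}\frac{\dd R}{R}\right).
\ee
This function is regular and satisfies the conditions of Result~\ref{r:crit}, which completes the proof. Classes I and II of~\cite{Piva1} are the cases $q=2$ and $q=3$.

For the observables we use the standard first-order expressions~\cite{SL,DeFelice}
\be\label{obs}
r_1\equiv16\tilde\varepsilon=48x^2,\qquad 1-n_1\equiv2\tilde\varepsilon+\frac{\tilde\varepsilon'}{\tilde\varepsilon}=6x^2+\frac{2x'}{x}.
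\ee
Evaluated at horizon exit, they equal $r$ and $n_{\text s}$ up to terms of second order in the Hubble-flow parameters. In the class $q$, for $N\to\infty$,
\be\label{pred}
r_1\sim48\,[(q-1)bN]^{-2/(q-1)},\qquad 1-n_1-\frac{r_1}{8}\sim2bx^{q-1}\sim\frac{2}{(q-1)N}.
\ee
These are the scalings of the known universality classes~\cite{Binetruy,PA}.

The test applied in~\cite{Piva1} keeps the leading order in $\alpha$, fixes $n_{\text s}=0.974$ and requires $r<0.035$. Every class with $1<q\leq3$ passes it if $b$ is large enough. The two surviving classes of~\cite{Piva1} are the two integers in this interval.

\section{Polynomial $f(R)$}
\label{s:poly}

We now apply the criterion to $f=R+\sum_{n=2}^da_nR^n$, with $a_d\neq0$. The de Sitter solutions correspond to the positive zeros of
\be
D(R)=2f-RF=R-\sum_{n=3}^d(n-2)a_nR^n .
\ee

\begin{result}\label{r:poly}
The polynomial $f$ has a slow-roll solution if and only if one of the following holds.
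\begin{itemize}
\item[(i)] It is the Starobinsky model.
\item[(ii)] $D$ has a zero $R_0>0$ of multiplicity $m\geq2$, with $F(R_0)>0$, at which $D$ does not change sign from negative to positive.
\end{itemize}
In case (ii) we have $m\leq d-2$ and $|\beta_\alpha|\sim b|\alpha|^{2-1/m}$ for some $b>0$. Every $m\geq2$ occurs in degree $m+2$.
\end{result}

We examine the possible values of $R_0$ in Result~\ref{r:crit}. The value $R_0=0$ is excluded, since $RF/f\to1$ there. For $R_0=\infty$ we have $RF/f\to d$, so $d=2$, and $F>0$ requires $a_2>0$. The other conditions then hold, and we are in case (i).

For finite $R_0>0$ we need $F(R_0)\neq0$, because $RF_R/F$ has a pole at a zero of $F$. Since $D_R=F-RF_R$, the conditions~\eqref{crit} become $D(R_0)=D_R(R_0)=0$. The sign condition requires $D>0$ on the left or $D<0$ on the right. This is case (ii). There $y=D/(RF)$ vanishes to order $m$ and $s$ to order $m-1$, so~\eqref{beta} gives the stated power.

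Finally, set $z=R/R_0$. The polynomial $D/R$ has degree $d-1$ and no linear term, so it cannot equal $(1-z)^{d-1}$. Hence $m\leq d-2$. On the other hand,
\be\label{Dm}
D=R(1-z)^m(1+mz)
\ee
has no $R^2$ term. It determines all the $a_n$ except $a_2$, which we take large enough that $F(R_0)>0$. This completes the proof.

The exponent $2-1/m$ is never an integer, which is why the ansatz of~\cite{Piva1} does not detect these theories. Inserting it in~\eqref{pred} gives the known saddle-point tilt $1-n_1\sim2m/[(m-1)N]$~\cite{HKK,ALL}. This is only the limit $N\to\infty$, and it does not rule the models out. In appendix~\ref{s:app} we give a quintic that reaches the ACT tilt at $N=55$.

The uniqueness statement of~\cite{Piva1} does hold for $d\leq3$. It also holds in any degree if all the $a_n$ are nonnegative, because for $d\geq3$ the function $D/R$ then has a negative derivative at every $R>0$.

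\section{Extremality of the Starobinsky model}
\label{s:ext}

The previous results concern the far past, whereas observations probe a finite $N$. In this section we compare theories along the whole inflationary orbit.

Let $f$ be smooth on $[0,\infty)$, with $f(0)=0$, $F(0)=1$ and $F_R>0$ for $R>0$. We consider two conditions:
\begin{itemize}
\item[(A)] $\delta\geq0$;
\item[(B)] $\delta\geq0$ and $\delta$ is nondecreasing in $R$.
\end{itemize}
Condition (A) holds whenever $f_{RRR}\geq0$, since then $W=\int_0^R\bar RF_R(\bar R)\,\dd\bar R\leq R^2F_R/2$. Condition (B) holds for every polynomial or entire function with nonnegative coefficients. Indeed,
\be
\frac{2}{1-\delta}=\frac{\dd\ln W}{\dd\ln R}
\ee
is the mean of $n\geq2$ with weights $(n-1)a_nR^n$. Its derivative with respect to $\ln R$ is the variance of $n$, which is nonnegative.

Under (A), $W/R^2$ is nondecreasing and $F_R\geq2W/R^2$, so $F\to\infty$ as $R\to\infty$. Moreover, $(Fy)_\varphi=-F\delta\leq0$ gives $y\leq1/F$. Let $R_0$ be the first zero of $y$, or $R_0=\infty$ if there is none. On $(0,R_0)$ we have $s>0$, and $y$ decreases from $1$ to $0$.

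By section~\ref{s:orbit} there is then a unique inflationary orbit, whether or not it slow-rolls. It satisfies $3x\leq\lambda$, so it lasts infinitely many e-folds in the past. The inequality is strict: at a point of equality we would have $(\lambda-3x)'=\lambda'>0$, and it would be violated just before. Thus $x$ increases from $0$ to $1$ and we can write
\be
x'=B(x)>0 .
\ee
Up to the sign and the choice of time variable, $B$ is the exact beta function.

\begin{result}\label{r:ext}
Under (A) we have $B(x)\geq B_\St(x)\geq2x^2$ throughout inflation. For every $N\geq0$,
\be\label{rbound}
r_1(N)\leq r_{1,\St}(N)\leq\frac{48}{(2N+\sqrt3)^2},\qquad 1-n_1\geq\sqrt{\frac{r_1}{3}}+\frac{r_1}{8}.
\ee
Under (B) we also have $s(N)\geq s_\St(N)$ and
\be\label{nbound}
1-n_1(N)\geq\frac{8}{3\,[\Phi(N)+1]},\qquad\text{where}\quad \Phi-\ln\Phi=\frac{4N}{3}+\frac65,\quad\Phi>1 .
\ee
Under (B), if $r_1=r_{1,\St}$ or $s=s_\St$ at a single $N>0$, then $f$ is the Starobinsky model.
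\end{result}

\subsection{Tensor-to-scalar ratio}

We use $y$ as the independent variable, because $\lambda(y)$ is the same function in every theory. From~\eqref{orbit},
\be\label{thy}
\theta_y=\frac{y}{y+\delta}\,K(y,\theta),\qquad K(y,\theta)\equiv\frac{\lambda(y)\coth\theta-3}{2y}.
\ee
The function $K$ decreases with $\theta$, which yields a comparison principle. Let $\theta_1$ and $\theta_2$ be positive and vanish as $y\to0$, with $\theta_{1,y}\leq K(y,\theta_1)$ and $\theta_{2,y}\geq K(y,\theta_2)$. Then $\theta_1\leq\theta_2$. Indeed, a positive difference $\theta_1-\theta_2$ would grow as $y$ decreases and could not tend to zero.

On the inflationary orbit $K>0$, so (A) gives $\theta_y\leq K$, with equality for the Starobinsky model. Hence $\theta(y)\leq\theta_\St(y)$. Both functions are increasing, so $y\geq y_\St$ at equal $x$. Equation~\eqref{flow} then gives $B\geq B_\St$.

To bound $B_\St$, consider the curve on which $x'=2x^2$, namely
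\be
\lambda=\ell(x)\equiv3x+\frac{2x^2}{1-x^2}.
\ee
In the Starobinsky model $\lambda'=x\lambda(2+\lambda)$. The curve can therefore play the role of $\theta_2$ provided $1/\ell_x\geq2x/[\ell(2+\ell)]$. This holds for $x\leq1/\sqrt3$, because
\be
\ell(2+\ell)-2x\ell_x=\frac{x^2}{(1-x^2)^2}\left[9(1-x^2)^2-4+12x(1-x^2)\right]>0 .
\ee
Thus $\lambda\geq\ell(x)$ on the Starobinsky orbit, that is, $B_\St\geq2x^2$. From $N=\int_x^{1/\sqrt3}\dd x/B$ we obtain
\be\label{xN}
x(N)\leq x_\St(N)\leq\frac{1}{2N+\sqrt3}.
\ee
Together with $1-n_1=6x^2+2B/x\geq6x^2+4x$, this proves~\eqref{rbound}.

\subsection{Spectral index}

We now assume (B). Since $R$ increases with $N$, so does $\delta$, and~\eqref{flow} gives $\dd s/\dd N\geq-2xs$. In the Starobinsky model this is an equality. By~\eqref{xN},
\be
\frac{\dd}{\dd N}\ln\frac{s}{s_\St}\geq2(x_\St-x)\geq0 .
\ee
At $N=0$ the two theories have the same $x$, so $s\geq y\geq y_\St=s_\St$ there. We conclude that
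\be\label{sN}
s(N)\geq s_\St(N)=\frac{1}{F_\St(N)} .
\ee
At leading order in slow roll $1-n_{\text s}\simeq8s/3$, so this is already a comparison of the tilts. We now turn it into an exact bound on $n_1$.

We need two estimates of $F_\St$. Using $3x_\St\leq\lambda_\St=2/(F_\St-1)$ and $x_\St\leq1/\sqrt3$,
\be\label{FN}
\frac{\dd F_\St}{\dd N}=2x_\St F_\St\leq\min\left\{\frac{4F_\St}{3(F_\St-1)},\frac{2F_\St}{\sqrt3}\right\}\leq\frac53+\frac{3}{F_\St}.
\ee
The last step follows from the first entry if $F_\St\geq2$ and from the second if $F_\St\leq2$. At $N=0$ we have $\lambda_\St\geq\ell(1/\sqrt3)=1+\sqrt3$, so $F_\St(0)\leq\sqrt3$. Integrating the first entry gives
\be
F_\St-\ln F_\St\leq\frac{4N}{3}+\sqrt3-\ln\sqrt3<\frac{4N}{3}+\frac65,
\ee
and therefore $F_\St\leq\Phi$.

Define $\bar h=4/[3(F_\St+1)]$, and recall that a prime is $-\dd/\dd N$. By~\eqref{FN},
\be
\bar h'+\bar h^2=\bar h^2\left(1+\frac34\frac{\dd F_\St}{\dd N}\right)\leq\frac{4}{F_\St(F_\St+1)}=\frac{4}{F_\St}-3\bar h .
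\ee
On the other hand, $h>0$, \eqref{heq} and~\eqref{sN} give $h'\geq4/F_\St-h(h+3)$. Subtracting,
\be
(\bar h-h)'\leq-(3+\bar h+h)(\bar h-h).
\ee
If $\bar h-h$ were positive at some time, it would grow exponentially toward the past. This is impossible, since $\bar h-h<1$. Thus $h\geq\bar h$, and
\be
1-n_1=6x^2+2(1-x^2)h\geq2\bar h,
\ee
which proves~\eqref{nbound}.

It remains to discuss equality. If $\delta$ vanishes on $(0,R_0)$, then $y=1/F$, $R_0=\infty$ and $W\propto R^2$, so $f$ is the Starobinsky model. Otherwise (B) implies $\delta>0$ near $y=0$. By~\eqref{thy}, the difference $\theta_\St-\theta\geq0$ solves a linear equation with the nonnegative source $K(y,\theta)\delta/(y+\delta)$. This source is positive near $y=0$, so $\theta<\theta_\St$ for all $y$. Consequently $x<x_\St$ and $s>s_\St$ for all $N>0$.

\subsection{Comparison with data}

For large $N$ the right-hand side of~\eqref{nbound} is $2/[N+\frac34\ln N+\mathcal O(1)]$. By~\eqref{pred} with $q=b=2$, the Starobinsky model saturates~\eqref{rbound} and~\eqref{nbound} asymptotically. At finite $N$ the bounds read
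\be
\begin{array}{c|ccc}
N & 50 & 55 & 60\\ \hline
n_1< & \ 0.9636\ & \ 0.9667\ & \ 0.9693\\
r_1< & 0.00464 & 0.00385 & 0.00324
\end{array}
\ee
Reaching $n_1=0.974$ requires $N>71$. No combination of higher powers of $R$ with nonnegative coefficients can therefore give the ACT central value for $50\leq N\leq60$. The bound $r_1<3(1-n_1)^2$, which follows from~\eqref{rbound}, does not involve $N$. It tests all theories with $f_{RRR}\geq0$, independently of reheating.

\section{Beyond $f(R)$: other polynomial Lagrangians}
\label{s:beyond}

Renormalization generates all curvature invariants, and not only powers of $R$. In this section we consider
\be\label{Lgen}
\mathcal L=R+\sum_ic_i\,O_i,
\ee
where the $O_i$ are all the complete contractions of the Riemann tensor and its covariant derivatives with dimension between $4$ and $2n$. A special family of such extensions of the Starobinsky model was studied in~\cite{CFH}. Our statements concern the background only, so they do not depend on how additional degrees of freedom are treated.

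Slow roll now means that $\varepsilon\neq0$ and $\varepsilon,\eta_H\to0$ as $\ln a\to-\infty$. If higher derivatives of $\varepsilon$ with respect to $\ln a$ appear in the Friedmann equation, we require them to be $\mathcal O(\varepsilon)$.

Let $f_0(R)$ be the value of $\mathcal L$ on de Sitter space, and set $D=2f_0-R\,\dd f_0/\dd R$. Varying the lapse gives the Friedmann equation $E(H,\dot H,\ddot H,\ldots)=0$. On de Sitter space the field equations are proportional to the metric, so they are fixed by a constant rescaling of it (see also~\cite{BCMV}). This gives
\be\label{EdS}
E(H,0,0,\ldots)=\tfrac12D(12H^2).
\ee

\subsection{Generic uniqueness}

\begin{result}\label{r:gen}
If~\eqref{Lgen} has a slow-roll solution, then $\deg D<n$ or $D$ has a multiple positive zero. For $n\geq3$ the couplings that allow slow roll lie in a proper algebraic subset. For $n=2$ they contain an open half-space, on which the background is that of the Starobinsky model.
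\end{result}

Assign weight $j+1$ to $\dd^jH/\dd t^j$. By dimensional analysis, $E$ is a polynomial whose terms have weights between $2$ and $2n$. In slow roll $\dd^jH/\dd t^j=\mathcal O(\varepsilon H^{j+1})$ for $j\geq1$. Then~\eqref{EdS} implies
\be\label{Dbound}
|D(12H^2)|\leq C\,|\varepsilon|\,(H^2+H^{2n})
\ee
for some constant $C$.

Since $\varepsilon\neq0$, the Hubble rate is monotonic and has a limit $H_0$ in the past. The value $H_0=0$ contradicts~\eqref{Dbound}, because $D\sim R$ at small $R$. If $H_0=\infty$, then $\deg D<n$. If $H_0$ is finite and positive, then $\dd\varepsilon/\dd H=-\eta_H/H\to0$, so
\be\label{small}
\varepsilon=o(H-H_0).
\ee
In this case~\eqref{Dbound} shows that $12H_0^2$ is a multiple zero of $D$.

It follows that the product of the coefficient of $R^n$ in $D$ and the discriminant of $D$ must vanish. This product is a polynomial in the $c_i$. For $n\geq3$ it is not identically zero, as the example $\mathcal L=R+R^n$ shows.

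For $n=2$ the operators are $R^2$, the square of the Weyl tensor, the Gauss-Bonnet density and $\Box R$. Only the first affects the FLRW equations, and any positive coefficient gives slow roll by Result~\ref{r:poly}.

\subsection{Polynomials in the Riemann tensor}

Without covariant derivatives we can also classify the tuned theories. We take $\varepsilon$ as the coupling, so that $\beta_\varepsilon\sim-\varepsilon\eta_H$.

\begin{result}\label{r:riem}
Let~\eqref{Lgen} contain no covariant derivatives. Then every slow-roll solution has $\eta_H\sim b|\varepsilon|^{q-1}$ with $b>0$. Either $H_0=\infty$, $q=2$ and $b$ is rational, or $H_0$ is finite and $q$ is a rational number in $(1,2)$. Every rational $b>0$ occurs in the first case, and every rational $q\in(1,2)$ in the second. In particular, class II never occurs.
\end{result}

On FLRW the Lagrangian is a polynomial $L=\sum_kL_k(H)u^k$, where $u=\dot H$. Varying the lapse gives $E=L-HL_H+(3H^2-u)L_u+H\,\dd L_u/\dd t$. With $\dot u=Hu(\eta_H-2\varepsilon)$, the Friedmann equation becomes
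\be\label{Ek}
\frac{D}{2}+H^2\sum_{k\geq2}u^{k-1}\Big\{kL_k\big[3+(k-1)(\eta_H-2\varepsilon)\big]-(k-1)\,\varepsilon\,(HL_{k,H}-L_k)\Big\}=0 .
\ee
Some $L_k$ with $k\geq2$ is nonzero, since otherwise $H$ would be constant. For each such $k$ we have $\varepsilon HL_{k,H}/L_k\to0$, using~\eqref{small} when $H_0$ is finite. Hence
\be\label{bal}
\frac{D}{2}+3H^2\sum_{k\geq2}kL_ku^{k-1}\,[1+o(1)]=0 .
\ee

Since $\dot u=u\,u_H$, the Friedmann equation also has the form $u_H=P/Q$, with $P$ and $Q$ polynomials in $H$ and $u$. We use a theorem of Hardy~\cite{Hardy}: along a solution of such an equation, defined for all large values of the independent variable, any rational function of the two variables that is not identically singular on it is eventually monotonic.\footnote{If $P$ and $Q$ share a factor, then near $H_0$ there are two possibilities. Either $u$ is a branch of the algebraic curve defined by that factor, and the conclusion is immediate, or $u$ solves the equation with the factor removed. In the second case the denominator does not vanish on the solution near $H_0$, since coprime polynomials have finitely many common zeros.} For finite $H_0$ we apply it to the variable $1/|H-H_0|$.

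The ratios of the nonzero terms in~\eqref{bal} therefore have limits, possibly infinite. No term can dominate all the others, so two of them have a finite, nonzero limiting ratio. These two carry different powers of $u$, which gives
\be
|u|\sim c\,\xi^{\mu},\qquad\mu\in\mathbb Q,\quad c>0,
\ee
where $\xi=H$ if $H_0=\infty$ and $\xi=|H-H_0|$ otherwise. The function $\dd\ln|u|/\dd\ln\xi$ is also rational in $H$ and $u$. It has a limit, which equals $\mu$ by l'H\^opital's rule.

We now use $\eta_H=-\varepsilon H\,\dd\ln|\varepsilon|/\dd H$. If $H_0=\infty$, then $\varepsilon\to0$ requires $\mu<2$, and $\eta_H\sim(2-\mu)\varepsilon$. If $H_0$ is finite, then~\eqref{small} requires $\mu>1$, and $\eta_H\sim\mu H_0|\varepsilon|/\xi$, so $q=2-1/\mu$. The theories that realize all these values are constructed in appendix~\ref{s:app}.

\section{Conclusions}
\label{s:concl}

We have classified the $f(R)$ theories that slow-roll in the far past by means of the exact cosmic RG flow. The leading power of the beta function can be any real number larger than one. Among polynomials, slow roll occurs in the Starobinsky model and at multiple de Sitter points, and nowhere else. The second possibility requires degree four or more and at least one negative coefficient.

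The Starobinsky model remains special in two precise senses. Among all polynomial theories of the metric, only the four-derivative one slow-rolls without a tuning of the couplings. Among $f(R)$ theories with nonnegative coefficients, the Starobinsky model has the slowest flow and the largest $r_1$ at every $N$, and it saturates the bound on the spectral index at large $N$. If a tilt as high as the ACT value is confirmed and $N\leq60$, this whole family is excluded, whatever the degree and the size of the couplings.

Our inequalities are exact for the first-order expressions~\eqref{obs}. We have not shown that they hold for the spectra obtained from the exact mode functions, which differ at second order in slow roll. The beta functions of tuned theories with covariant derivatives also remain to be classified.

\appendix
\section{Explicit examples}
\label{s:app}

\noindent 1) \emph{A quartic polynomial.} The case $m=2$ of~\eqref{Dm} is
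\be
f=R+\frac{R^2}{6M^2}+\frac{3R^3}{R_0^2}-\frac{R^4}{R_0^3},
\ee
which is one of the models of~\cite{ALL}. Both $F_R$ and $y$ are positive on $(0,R_0)$, so the inflationary orbit slow-rolls in the past and reaches the end of inflation. Near $R_0$ we have $y\sim3(1-z)^2/F(R_0)$, and~\eqref{beta} gives
\be
\beta_\alpha\sim-\sqrt{\frac{32}{F(R_0)}}\;\alpha^{3/2},\qquad F(R_0)=6+\frac{R_0}{3M^2}.
\ee

\noindent 2) \emph{A quintic polynomial with a high spectral index.} For $c>0$, take
\be
f=R+\frac{R^2}{6M^2}-\frac{(c-3)R^3}{R_0^2}+\frac{(c-1)R^4}{R_0^3}-\frac{cR^5}{3R_0^4}.
\ee
Here $D=R\,\Pi(z)$ with $\Pi=(1-z)^2(1+2z+cz^2)$. For $R_0/M^2$ large enough, $F_R>0$ on $[0,R_0]$ and the model has $q=3/2$. In the same regime $F\simeq zR_0/(3M^2)$ and $y=\Pi/F$. At leading order in slow roll, $N\simeq\frac34\int\dd\varphi/y$ and $1-n_{\text s}\simeq8s/3$, so
\be
N(1-n_{\text s})\simeq\frac{2(\Pi-z\Pi_z)}{z}\int_0^z\frac{\dd\bar z}{\Pi(\bar z)}\;\longrightarrow\;2(1-\zeta^2)\frac{\arctan\zeta}{\zeta}.
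\ee
The limit is $c\to\infty$ at fixed $\zeta^2=cz^2$, and it agrees with the resummed $R^3$ result of~\cite{Piva2}. It takes every value in $(0,2)$. The pair $N=55$, $n_{\text s}=0.974$ corresponds to $\zeta\simeq0.48$.

\medskip
\noindent 3) \emph{The exponents of Result~\ref{r:riem}.} On FLRW the traceless Ricci tensor $S$ has $\mathrm{tr}\,S^2=3u^2$ and $\mathrm{tr}\,S^3=3u^3$. Multiplying products of these traces by powers of $R=6u+12H^2$, we can add to $L$ any polynomial in $H^2$ and $u$ that is divisible by $u^2$, without changing $D$. We can thus arrange that a single $L_k$ with $k\geq2$ is nonzero, and set $L_k=\pm H^{2j}$ in suitable units. Define $\bar u(H)$ by
\be
\frac D2+3kH^2L_k\,\bar u^{k-1}=0,
\ee
choosing the sign of $L_k$ so that there is a negative root $\bar u$ as $H\uparrow H_0$.

For $H_0=\infty$, take $D=R+R^l$ with $3\leq l<j+k$. Then $|\bar u|$ grows or decays as $H^\mu$ with $2-\mu=2(j+k-l)/(k-1)$, which can be any positive rational number. For finite $H_0$, take $D$ from~\eqref{Dm}, with $j=0$ and $m\geq k$. Then $\mu=m/(k-1)$, which can be any rational number larger than one.

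In both cases set $p=(u/\bar u)^{k-1}$, with $u<0$. Equation~\eqref{Ek} becomes
\be
\frac{\dd p}{\dd\ln a}=3(1-p)+(k-1)\,p\,\varepsilon\left(\frac{H\bar u_H}{\bar u}+\frac{2j-1}{k}\right).
\ee
The last term tends to zero as $H\to H_0$, uniformly for $1/2\leq p\leq2$. Each strip $|p-1|\leq\nu<1/2$ is therefore invariant forward in time when $H$ is close enough to $H_0$.

As in section~\ref{s:orbit}, we start with $p=1$ at a sequence of values of $H$ tending to $H_0$ and extract a limit. The limiting solution has $p\to1$ and $\dd p/\dd\ln a\to0$, so $\varepsilon,\eta_H\to0$. The number of e-folds $\int H\,\dd H/|u|$ diverges at $H_0$. This is a slow-roll solution with the prescribed $\mu$.

\end{document}
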